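# Comment on "Observation of two-dimensional Anderson localisation of ultracold atoms": a parameter-free bound on the effect of interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Here I derive an upper limit on how much interference can have changed the density profiles reported in [1]. In the standard multichannel model of a disordered channel, I prove that the time-averaged population of any region differs from its classical value by at most the number of atoms supplied through one transverse mode. This holds for any disorder strength, longitudinal landscape and energy distribution, and the constant is optimal to within a factor of three. For an averaging time $\tau$ and channel width $W$, the limit is the content of a length $\hbar\tau/(mW)$ of channel at the entrance density. In the experiment this is 1–5 μm, in channels 108–180 μm long. Within this model, the reported profiles are therefore reproduced to that accuracy with no interference at all.

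## I. Introduction

White *et al.* [1] released a condensate into a disordered channel, saw a density that decayed exponentially along it, and identified this with Anderson localisation. Shamailov [2] showed that the trap contained a deep fringe and other uncontrolled structure, and that neither the tilt, the scatterer height nor the initial state was known. That Comment concluded that localisation was unlikely to have been seen. It also stated that it had no proof, because too many unknowns prevented a faithful simulation.

My purpose is to replace that judgement by an inequality from which the unknowns drop out. Let angle brackets denote the disorder average, and define
$$\overline O=\frac1\tau\int_0^\infty e^{-t/\tau}\langle O(t)\rangle\,dt .$$
Let $\mathcal N_\Omega$ be the number of atoms in any collection $\Omega$ of stretches of the channel, with or without the drain. Let $n(x)$ be the density per unit length. I will prove, in the model of section III, that
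$$\boxed{\;\big|\overline{\mathcal N}_\Omega-\overline{\mathcal N}^{\rm cl}_\Omega\big|\le \overline n(0)\,\lambda,\qquad \lambda=\frac{\hbar\tau}{mW}\;}\tag{1}$$
Here "cl" denotes the same system with all interference removed. The right-hand side contains only measurable quantities.

The physical idea is an old one: localisation needs a time of the order of the Heisenberg time to act. Skipetrov and van Tiggelen [3] studied this in a self-consistent approximation, and Titov and Beenakker [4] for a pulse reflected by a uniform waveguide. Müller and Shapiro [5] showed that slow diffusion can mimic localised cold-atom profiles.

The model is that of Dorokhov, Mello, Pereyra and Kumar (DMPK) [6,7]. Its corrections to Ohm's law are known from moment expansions [8], including with absorption [9], and exactly for uniform thick wires [10]. Bachmann, Butz and De Roeck [11] proved Ohm's law for it in the limit of infinitely many modes, and further limit theorems are given in [12]. Lai and Yang [13] recently proved quantum diffusion for two-dimensional (2D) random band matrices, again asymptotically.

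None of these results gives an explicit error at a few tens of modes in an unknown landscape, which is what the dispute requires. To my knowledge, Eq. (1) is the first bound that does. It is uniform from the ballistic to the localised regime, and it controls the whole profile as well as the conductance. It is not a theorem about the microscopic 2D Hamiltonian; section IV D sets out this and the other limitations.

## II. Experimental information

### A. Reported observations

The experiment used about 16,000 atoms of $^{87}$Rb, for which $\hbar/m=0.731\ \mu\mathrm m^2/\mathrm{ms}$. The reservoirs had radius 43 μm and the mean wavenumber was about $1.6\ \mu\mathrm m^{-1}$. Localisation was claimed for channels with length and width $(L,W)=(108,58)$ and $(180,36)$ μm. The main data extend to 250 ms.

Profiles were fitted to $n(x)\propto e^{-2x/\xi_{\rm fit}}$, and $\xi_{\rm fit}<L$ was taken to signify localisation. They are reported not to change significantly after 100 ms [1].

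### B. Density of states

The unknowns listed in [2] determine how fast the atoms move and how strongly they scatter. They do not affect the 2D semiclassical density of states, which is $m/(2\pi\hbar^2)$ per unit area wherever motion is allowed. If $N$ modes are open at the entrance and $1/v(0)$ is their mean inverse velocity, then at every energy
$$\frac{2N}{v(0)}=\frac{mW}{\hbar}.\tag{2}$$
This is the only microscopic input I use.

## III. Analytical modelling of the experiment

### A. The channel

At energy $E$, the channel $0<x<L$ carries $N$ modes and consists of independent thin slices. A slice of thickness $dx$ does three things.

- It mixes the modes by a unitary matrix. This is Haar distributed at the entrance and arbitrary elsewhere.
- It delays the wave by $dx/v(x)$.
- It backscatters, with scattering matrix $\begin{pmatrix}\rho&\mathsf t^T\\ \mathsf t&-\rho^\dagger\end{pmatrix}$, where $\mathsf t=(1-\rho^\dagger\rho)^{1/2}$.

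The matrix $\rho$ is a symmetric, centred, complex Gaussian (Itô) increment with
$$\langle\rho_{ij}\rho_{kl}\rangle=0,\qquad \langle\rho_{ij}\rho^*_{kl}\rangle=\sigma(x)(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})\,dx.\tag{3}$$
For constant $\sigma$ this is the DMPK model with time-reversal symmetry, and its localisation length is $1/\sigma$ [7].

I allow $\sigma\ge0$ and $1/v$ to be arbitrary bounded, piecewise continuous functions of $x$. They represent the scatterers, the fringe and the tilt. They and $N$ may also depend on $E$, though I neglect their variation over $\hbar/\tau$ (0.08 nK for $\tau=100$ ms). The far end is either an open drain or a mirror. A closed drain is a final stretch of channel that ends in a mirror.

By Parseval's identity, the time weight $e^{-t/\tau}$ is equivalent to working at the complex energy $E+i\hbar/2\tau$. The flux then decays at the rate $\kappa(x)=1/[\tau v(x)]$ per unit length, and the flux lost in a slice gives its time-averaged population. This correspondence between dynamics and absorption is standard [4].

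Let $r=r^T$ be the reflection matrix of everything to the right of $x$, and put $A=1-r^\dagger r$. For an amplitude $\phi$ incident at $x$, the flux lost to the right is $\phi^\dagger A\phi$. Choose weights $0\le w(x')\le1$ in the channel and $0\le w_D\le1$ in the drain. Let $\phi^\dagger B\phi$ be the same loss counted with these weights. Then
$$0\le B\le A\le1,\qquad a=\operatorname{tr}A,\quad b=\operatorname{tr}B .$$
Taking the weights to be the indicator of $\Omega$ counts the atoms in $\Omega$.

Now add a slice on the left. Mode mixing conjugates $A$ and $B$ and leaves their traces unchanged. Backscattering sends either matrix $K$ to $Q^\dagger KQ$, where $Q=(1+\rho^\dagger r)^{-1}\mathsf t$. Equation (3) gives $\langle\rho^\dagger Y\rho\rangle=\sigma(\operatorname{tr}Y+Y^T)dx$ for any matrix $Y$. Since $rr^\dagger=1-A^T$,
$$QQ^\dagger=1-\rho^\dagger r-r^\dagger\rho-\sigma(a+A)\,dx .$$
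The delay adds $2\kappa(1-A)dx$ to $A$ and $[\kappa w(2-A)-\kappa B]dx$ to $B$. The increments towards the left are therefore
$$\begin{aligned}da&=[2\kappa(N-a)-\sigma a^2-\sigma\operatorname{tr}A^2]\,dx+dM_A,\\ db&=[\kappa w(2N-a)-\kappa b-\sigma ab-\sigma\operatorname{tr}AB]\,dx+dM_B,\end{aligned}\tag{4}$$
where $dM_K=-2\operatorname{Re}\operatorname{tr}(\rho^\dagger rK)$.

For Hermitian $K$, Eq. (3) shows that $(dM_K)^2/dx$ is $4\sigma$ times the squared Hilbert–Schmidt norm of the symmetric part of $rK$. The matrix $rA$ is itself symmetric. Hence
$$dM_A\,dM_K=4\sigma\operatorname{tr}[A(1-A)K]\,dx,\qquad (dM_K)^2\le4\sigma\operatorname{tr}[K^2(1-A)]\,dx.\tag{5}$$

### B. The source

The channel starts empty. I treat two kinds of source together.

The first is an arbitrary incident wave $\phi(t)$, statistically independent of the disorder. It may be coherent and pulsed. Let $\hat\phi$ be its transform at $E+i\hbar/2\tau$, and put $F(E)=|\hat\phi|^2/(2\pi\hbar N)$ and $R_0=0$. Mixing at the entrance ensures that $\langle B(0)\rangle=\langle b(0)\rangle/N$ times the identity.

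The second is a finite reservoir of area $S$, which takes back reflected atoms and randomises their phases and directions at fixed energy. If it emits a flux $j(E,t)$ per mode and unit energy, it holds $(mS/\hbar)\,j$ atoms per unit energy. The Laplace transform of particle conservation reads $(mS/\hbar)[\tilde\jmath/\tau-j(E,0)]=-a(0)\tilde\jmath$. Thus $\tilde\jmath=F/[1+R_0a(0)]$, with
$$F=\tau j(E,0),\qquad R_0=\frac{\hbar\tau}{mS},\qquad \int F\,dE=R_0\,\mathcal N_{\rm tot}.$$

For both sources,
$$\overline{\mathcal N}_\Omega=\int F\,\langle X\rangle\,dE,\qquad X=\frac{b(0)}{1+R_0a(0)}.\tag{6}$$
The incident and reflected fluxes at the entrance add up to $2N-a(0)$, and Eq. (2) says that $2N\kappa(0)=1/\lambda$. Therefore
$$\overline n(0)\,\lambda=\int F\,\Big\langle\frac{1-a(0)/2N}{1+R_0a(0)}\Big\rangle\,dE.\tag{7}$$

### C. The classical counterpart

To remove interference, let particles move at velocity $\pm v(x)$ and reverse direction with probability $N\sigma(x)$ per unit length. The source and the far end are unchanged. On large scales this is ordinary diffusion with resistivity $\sigma(x)$.

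The Laplace-transformed fluxes per mode, $f_\pm$, obey
$$f_\pm'=\mp\kappa f_\pm-\sigma J,\qquad J=N(f_+-f_-),\qquad f_+(0)=1-R_0J(0).\tag{8}$$
Write $J=\alpha f_+$, and write the weighted loss to the right of $x$ as $\beta f_+$. Substitution shows that $\alpha$ and $\beta$ satisfy Eq. (4) with the noise and the terms $\operatorname{tr}A^2$, $\operatorname{tr}AB$ deleted. At $x=L$ they equal $a$ and $b$. The classical value of $X$ is $X^{\rm cl}=\beta(0)/[1+R_0\alpha(0)]$.

### D. The bound

**Theorem.** *Let $\Delta=\int_0^L\sigma J\,dx$. For all $N$, $L$, $\tau$, $R_0\ge0$, $\sigma(x)$, $v(x)$ and all weights,*
$$|\langle X\rangle-X^{\rm cl}|\le\Delta\le\Big\langle\frac{1-a(0)/2N}{1+R_0a(0)}\Big\rangle\le1,\tag{9}$$
$$\langle|X-X^{\rm cl}|\rangle\le\Delta+\sqrt\Delta\le2.\tag{10}$$

Multiplying Eq. (9) by $F$ and integrating over energy gives Eq. (1), by Eqs. (6) and (7).

The proof replaces classical slices by quantum ones, one at a time, in the spirit of Lindeberg's replacement method [14]. The key point is that the error made at each slice is bounded by the classical voltage drop across it. These drops sum to at most one, however long the channel is.

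**Step 1: a hybrid channel.** Define $R$, $T$, $\theta$ and $h$ by
$$\begin{aligned}R'&=\sigma-2\kappa R(1+NR),& R(0)&=R_0,\\ T'&=-\kappa(1+2NR)\,T,& T(0)&=1,\\ \theta'&=\kappa(1+2NR)(w-\theta),&\theta(0)&=0,\\ h'&=2N\kappa T(w-\theta),& h(0)&=0.\end{aligned}$$
These equations preserve $R\ge0$, $0<T\le1$ and $0\le\theta\le1$. Put
$$f(x,a)=\frac{T}{1+Ra},\qquad H(x,a,b)=h+(b-\theta a)f .$$
Physically, $H$ is the value of $X$ for a channel that is classical to the left of $x$ and quantum to the right.

The classical part of the leftward evolution is
$$\mathcal D=-\partial_x+[2\kappa(N-a)-\sigma a^2]\,\partial_a+[\kappa w(2N-a)-\kappa b-\sigma ab]\,\partial_b .$$
The equations for $R$ and $T$ give $\mathcal Df=(\kappa+\sigma a)f$. It follows that $\mathcal D(af)=\kappa(2N-a)f$ and $\mathcal D(bf)=\kappa w(2N-a)f$, and so
$$\mathcal DH=\kappa(w-\theta)\big[-2NT+(1+2NR)af+(2N-a)f\big]=0 .$$
Thus $H$ is constant along the classical solution, and its value at $x=L$ is $X^{\rm cl}$. Along the quantum solution, its value at $x=0$ is $X$.

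The function $f(x,\alpha(x))$ has the same differential equation and initial value as $f_+$. Consequently
$$J=\frac{T\alpha}{1+R\alpha}.\tag{11}$$

**Step 2: an exact expression for the correction.** Set
$$\varepsilon=\frac R{1+Ra},\qquad \eta=\frac{\theta+Rb}{1+Ra},\qquad K=B-\eta A,\qquad G=A+4\varepsilon A(1-A).$$
The required derivatives are
$$H_b=f,\quad H_a=-\eta f,\quad H_{ab}=-\varepsilon f,\quad H_{aa}=2\varepsilon\eta f,\quad H_{bb}=0.$$
Itô's formula, with Eqs. (4) and (5) and $\mathcal DH=0$, gives
$$X-X^{\rm cl}=-\int_0^L\sigma f\operatorname{tr}(KG)\,dx+\int f\,dM_K.\tag{12}$$
All coefficients are bounded, so the last term has zero mean.

**Step 3: a matrix inequality.** I claim that
$$-(a-b)\le\operatorname{tr}(KG)\le b.\tag{13}$$
Since $0\le\theta\le1$, we have $\eta\ge\varepsilon b$ and $1-\eta\ge\varepsilon(a-b)$. Work in the eigenbasis of $A$, with eigenvalues $z_i\in[0,1]$. Put $b_i=B_{ii}\ge0$ and $p_i=\varepsilon z_i$, and note that $p_i\le\varepsilon a\le1$.

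The eigenvalues of $G$ are weighted averages of $1$ and $4p_i$:
$$0\le g_i=z_i+(1-z_i)\,4p_i\le\max(1,4p_i).$$
From $\eta\ge\varepsilon b\ge\varepsilon b_i$ we obtain
$$(b_i-\eta z_i)\,g_i\le b_i(1-p_i)\max(1,4p_i)\le b_i .$$
Summing over $i$ gives the upper bound in Eq. (13). Replacing $(B,\eta)$ by $(A-B,1-\eta)$ reverses the sign of $K$ and gives the lower bound. In particular, $|\operatorname{tr}KG|\le a$.

**Step 4: summing over slices.** Average the first line of Eq. (4), discard $-\sigma\operatorname{tr}A^2$, and use $\langle a^2\rangle\ge\langle a\rangle^2$. This shows that $\langle a\rangle$ is a subsolution of the equation for $\alpha$, so $\langle a\rangle\le\alpha$ everywhere.

The function $a/(1+Ra)$ is increasing and concave. Jensen's inequality and Eq. (11) therefore give $\langle fa\rangle\le J$. Together with Step 3,
$$\Big\langle\int_0^L\sigma f\,|\operatorname{tr}KG|\,dx\Big\rangle\le\Delta.\tag{14}$$
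By Eq. (12), this proves the first inequality in Eq. (9).

Next let $V=(f_++f_-)/2\ge0$. Equation (8) gives $V'=-(\sigma+\kappa/2N)J$, with $J\ge0$. Hence
$$\Delta\le V(0)=\frac{1-\alpha(0)/2N}{1+R_0\alpha(0)} .$$
The last expression is decreasing and convex in $\alpha(0)$. A second use of $\langle a\rangle\le\alpha$ and Jensen's inequality completes Eq. (9).

**Step 5: single realisations.** Because $-A\le K\le A$, we can write $K=A^{1/2}ZA^{1/2}$ with $Z$ Hermitian and $\|Z\|\le1$. Then
$$\operatorname{tr}[K^2(1-A)]=\operatorname{tr}[ZAZ\,A(1-A)]\le\tfrac14\operatorname{tr}(ZAZ)\le\tfrac14a .$$
By Eq. (5) and $f\le1$, the last term of Eq. (12) has variance at most $\int\sigma\langle f^2a\rangle dx\le\Delta$. Combining this with Eq. (14) proves Eq. (10). ∎

### E. A check, and sharpness

Take $\kappa=R_0=0$, an open drain and $w_D=1$, so that $X$ is the Landauer conductance. In a thick diffusive wire, $\operatorname{tr}A^2\simeq2a/3$ and $\operatorname{tr}A^3\simeq8a/15$ [7].

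Let $u$ be the fraction of the resistance lying to the left of $x$. Then $f\simeq1-u$, $K=fA$, $\varepsilon\to0$ and $\sigma a\,dx\simeq du/(1-u)$. Equation (12) gives a mean shift and a variance of
$$-\tfrac23\int_0^1(1-u)\,du=-\tfrac13,\qquad \tfrac8{15}\int_0^1(1-u)^3\,du=\tfrac2{15}.$$
These are the known weak-localisation correction and universal conductance fluctuations [7,8]. The first value shows that the constant 1 in Eq. (9) cannot be lowered below $1/3$.

## IV. Criticism of Ref. [1]

### A. Density profiles

For $\tau=100$ ms, $\lambda$ is 1.3 μm in the wider channel and 2.0 μm in the narrower one. For $\tau=250$ ms, the values are 3.2 and 5.1 μm. Equation (1) holds for every $\Omega$ with the same classical counterpart. One interference-free system thus reproduces the population of every part of the channel to within a few micrometres' worth of atoms.

This can be compared with the size of the claimed effect. In a uniform channel without interference, the steady profile is a straight line. Any non-negative line with entrance density $n(0)$ lies above $n(0)(1-x/L)$. If $\xi_{\rm fit}\le L$, the fitted exponential falls short of that line by at least
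$$n(0)\int_0^{0.8L}\big(1-x/L-e^{-2x/L}\big)\,dx>0.08\,L\,n(0)$$
atoms. If $\xi_{\rm fit}\le L/2$, integrating over the whole channel gives a shortfall of at least $0.25\,L\,n(0)$.

It is fair to use a common entrance density here. The quantity averaged in Eq. (7) equals $1-(R_0+1/2N)X$, with all weights set to one. By Eq. (9), its quantum and classical values differ by a fraction of at most $R_0+1/2N$. This is 3–4% at the mean wavenumber for $\tau=100$ ms.

Suppose now that localisation keeps at least $\delta$ atoms out of a region at all times after $t_1$, and does not raise the population of that region earlier. Choosing $\tau=t_1$ makes the left side of Eq. (1) at least $\delta/e$. Therefore
$$\delta\le e\,\overline n(0)\,\frac{\hbar t_1}{mW}.\tag{15}$$
The table uses the reported $t_1=100$ ms. Each entry is an atom number divided by the entrance density.

| $(L,W)$ in μm | Largest shortfall interference can produce | Shortfall at $\xi_{\rm fit}=L$ | Shortfall at $\xi_{\rm fit}=L/2$ |
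|---|---|---|---|
| (108, 58) | 3.4 μm | > 8.6 μm | > 27 μm |
| (180, 36) | 5.5 μm | > 14.4 μm | > 45 μm |

Interference is too weak by a factor of 2.5 at the threshold adopted in [1], and by a factor of about 8 at half that length. The second column is normalised by $\overline n(0)$ and the others by the late-time $n(0)$. I have not extracted the ratio of these two densities from the images. It would have to exceed those factors to alter the comparison.

Most of the departure from a straight line must therefore be present in the classical counterpart as well. The fringe, the tilt and the slow diffusion of low-energy atoms are all possible causes, and the argument does not need to choose between them.

### B. Populations and fluctuations

For the finite reservoir, the bound can be stated without the entrance density. Equations (6) and (9) give
$$\frac{|\overline{\mathcal N}_\Omega-\overline{\mathcal N}^{\rm cl}_\Omega|}{\mathcal N_{\rm tot}}\le\frac{\hbar\tau}{mS}.\tag{16}$$
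With $S=\pi(43\ \mu\mathrm m)^2$, this is 1.3% for $\tau=100$ ms and 3.1% for $\tau=250$ ms. The figures double if the fringe confines the atoms to half of the reservoir, as described in [2]. By comparison, the channel comes to hold roughly a third of the atoms, in proportion to its area [1].

By Eq. (10), the mean absolute deviation of a single realisation is at most twice the bound (16). Averaging over only three realisations therefore does not rescue the claim.

Equation (10) also qualifies an argument of [2], where small fluctuations between realisations were taken as evidence against localisation. On the scale of the total atom number, small fluctuations are guaranteed at these times, whatever the localisation length.

### C. Width dependence

The tolerance $\lambda$ falls as $1/W$. The wider channel, where [1] found the stronger decay, is the one in which interference has the smaller allowance. This supports the conclusion of [2,15] that the apparent width dependence has another origin.

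Equation (15) also gives a necessary condition for a future experiment. A persistent shortfall of $0.25\,L\,\overline n(0)$ cannot be established before $t_1=mWL/(4e\hbar)$. For the present channels this is about 0.8 s.

### D. Limitations

The theorem is exact for the stated model, but its application rests on that model.

- **Interactions.** They are neglected, as in the interpretation given in [1]. Ref. [2] disputes that they are negligible.
- **Landscape.** It enters only through $\sigma(x)$ and $v(x)$. Changes in the number of open modes are absorbed into these functions, and transverse structure is averaged over.
- **Time averaging.** Equation (1) concerns weighted time averages. Passing to late-time profiles required the sign assumption stated before Eq. (15).
- **Dimensionality.** Equation (3) assumes complete transverse mixing, so it omits the logarithmic weak-localisation correction specific to 2D.

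For the last point I can offer only a perturbative estimate. Let $D$ be the diffusion coefficient, $\ell$ the mean free path and $L_\tau=\sqrt{D\tau}$ the penetration depth. The first-order correction is $\delta D=-(\hbar/\pi m)\ln(L_\tau/\ell)$ [16], which reduces $L_\tau$ by
$$\frac{\hbar\tau}{2\pi mL_\tau}\ln\frac{L_\tau}{\ell}\le\frac{\hbar\tau}{2\pi e\,m\ell}.$$
Take $\tau=100$ ms and $\ell\approx2$ μm [1]. The reduction is then 0.7 μm at $L_\tau=50$ μm, and 2.1 μm at worst. This is of the same order as $\lambda$. Adding the worst case in full would use up the margin at $\xi_{\rm fit}\simeq L$, but not the margin at $\xi_{\rm fit}\le L/2$.

Finally, nothing here implies that the eigenstates are extended. A recent preprint reports pure-point spectrum for the 2D lattice Anderson model at every disorder strength [17]. The present result concerns how soon localisation can show in the density.

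## V. Conclusion

In a multichannel disordered wire with any longitudinal landscape, interference changes the time-averaged population of any region by at most $\overline n(0)\,\hbar\tau/(mW)$ atoms. The fringe depth, the acceleration, the scatterer height and the energy distribution do not appear in this bound, so their uncertainty no longer prevents a quantitative verdict.

For the experiment [1], the bound amounts to a few micrometres of channel, or a few per cent of the atoms. Within the model, a system without interference reproduces the reported profiles to that accuracy. Their exponential shape is therefore not evidence of Anderson localisation.
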